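\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence and Non-uniqueness for Systems of Skorohod Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the system $X_t=X_0+\int_0^t\sigma(X_s)\,\delta B_s+\int_0^tb(s,X_s)\,ds$, where $\delta$ is the Skorohod integral, $B$ is a Brownian motion or a fractional Brownian motion of any Hurst index, and $X_0$ may depend on the whole path of $B$. We prove that a global solution with continuous paths exists, in every dimension and for every square integrable $X_0$, provided that $\sigma$ is bounded and continuous, no non-trivial linear combination of its rows is constant, and $b$ is continuous in $x$ with linear growth. The solution can be chosen to coincide, with probability arbitrarily close to one, with any given continuous process issued from $X_0$. Regularity does not restore uniqueness: there is an It\^o equation with smooth compactly supported coefficients and initial value $0$ that has a continuum of anticipating solutions with bounded Malliavin derivatives of all orders. Neither the boundedness of $\sigma$ nor the condition on its rows can be dropped. Moreover, for each Hurst index $H\neq1/2$, a smooth Lipschitz system with deterministic initial value may have no solution on any time interval.

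\medskip
\textbf{Running title --} Systems of Skorohod equations
\end{abstract}

\section{Introduction}

Let $B=\{B_t:t\in[0,1]\}$ be an $m$-dimensional Brownian motion or, more generally, a fractional Brownian motion with Hurst index $H\in(0,1)$, and let $X_0$ be an $\R^d$-valued functional of its path. We study the \textit{Skorohod equation}
\begin{equation}
X_t=X_0+\int_0^t\sigma(X_s)\,\delta B_s+\int_0^tb(s,X_s)\,ds,\qquad t\in[0,1],\label{SDE}
\end{equation}
where $\delta B$ refers to the integral of Skorohod (1975) (see Nualart and Pardoux (1988), or Nualart (2006, Chapters 1, 3 and 5)). If $H=1/2$, $X_0$ is deterministic and the coefficients are deterministic and Lipschitz, It\^o's theorem provides an adapted solution. If $X_0$ anticipates, or if $H\ne1/2$, It\^o's method breaks down. The $L^2$ norm of a Skorohod integral involves the Malliavin derivative of the integrand, so that each Picard iteration costs one derivative.

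One may hope that enough martingale structure survives to replace the missing isometry. In the Brownian case every process $Y_t=\int_0^tu_s\,\delta B_s$ satisfies
\begin{equation}
\E\left[Y_t-Y_s\mid\mathcal{F}_{[s,t]^c}\right]=0,\qquad s<t,\label{Smart}
\end{equation}
where $\mathcal{F}_{[s,t]^c}$ is generated by the increments of $B$ outside $[s,t]$. Peccati, Thieullen and Tudor (2006) proved that, for regular $u$, the process $Y$ is a limit of sums of products of forward and backward martingales. Equation (\ref{SDE}), however, has been solved only in special cases. For $d=1$ and linear $\sigma$, it yields to Girsanov transformations (Buckdahn (1991, 1994), Jien and Ma (2009)). Linear systems are treated with Wick products in Buckdahn and Nualart (1994). For $d=1$ and smooth nonlinear $\sigma$, Buckdahn (1992) constructs a unique solution up to a small random time when $H=1/2$ and $X_0$ is Fr\'echet differentiable, and gives additional conditions under which it is global. Hu (2018) obtains a solution up to a random time when $H>1/2$. The general problem is recorded as open in Tudor (2004); see also Nourdin and Tudor (2006). We know of no published global existence theorem for a general nonlinear $\sigma$, even when $d=1$.

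Our main result, Theorem \ref{main}, is such a theorem. It holds in all dimensions, for all $H$ and for every $X_0\in L^2$. The matrix $\sigma$ need only be bounded and continuous, with no non-trivial linear combination of its rows constant. The latter condition holds on an open dense set of bounded continuous matrices. The theorem also describes how far uniqueness fails: given any continuous process $Z$ with $Z_0=X_0$, some continuous solution satisfies
\begin{equation*}
\Prob\left(X_t=Z_t\text{ for every }t\in[0,1]\right)\geq1-\eps .
\end{equation*}
We do not claim that these solutions are Malliavin differentiable, and one could expect that a regularity requirement selects a single solution. Theorem \ref{smooth} shows that for systems it does not, even in It\^o's own setting. Theorem \ref{none} shows that existence fails if either condition on $\sigma$ is removed. In particular, It\^o's existence theorem for Lipschitz systems is false for every $H\neq1/2$. Whether systems with smooth bounded coefficients and smooth data always have global solutions that are also Malliavin differentiable is not decided here.

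The proof of Theorem \ref{main} rests on one observation. Let $\Theta$ be a Gaussian variable such that $k(t)=\E[\Theta B_t]$ is uniformly small, while $\dot k$ is large and oscillates rapidly. Modulo $1$, the variable $\Theta$ behaves like an auxiliary uniform variable, independent of any data fixed in advance. An integrand that varies slowly in time is integrated almost as if $\Theta$ were a constant. A uniformly small integrand in resonance with $\dot k$, on the other hand, can produce any prescribed integral that has mean zero in $\Theta$. Hence an integrand and its integral can be randomized \textit{separately}, as long as their averages are preserved.

Several ideas come from partial differential equations. It is known, and explicit in Hu (2018), that (\ref{SDE}) is a first order equation in infinitely many variables. Our iteration is a form of convex integration (Gromov (1986), De Lellis and Sz\'ekelyhidi (2009)), and its conclusion is modelled on the Lusin type theorem of Alberti (1991). The use of resonance recalls the oscillatory controls of Sussmann and Liu (1991). In finite dimension, convex integration can use only certain directions of oscillation; the observation above removes this restriction, and this is why arbitrary systems can be treated. Theorem \ref{smooth} adapts the non-uniqueness examples of Pli\'s and Cohen (see H\"ormander (1983, Section 13.6)), together with the idea of M\'etivier (1993) of encoding variable coefficients in additional unknowns. The first two examples of Theorem \ref{none} are instances of Hadamard's instability.

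Section 2 fixes the notation. Section 3 contains the existence theorem, and Section 4 its consequence for the paths of Skorohod integral processes. Smooth anticipating solutions are constructed in Section 5, and equations without solutions in Section 6.

\section{Notation and preliminaries}

Let $B$ be a centered $\R^m$-valued Gaussian process on $[0,1]$, with continuous paths and $B_0=0$, which generates the $\sigma$-field of $(\Omega,\mathcal{F},\Prob)$. Recall that $\sup_t|B_t|$ has moments of all orders. Let $\HH$ be the closed linear span in $L^2(\Prob)$ of the variables $B_t^j$. For $g\in\HH$ put
\begin{equation*}
k_g(t)=\E[gB_t]\in\R^m,\qquad\text{and let}\qquad\HH_\infty=\{g\in\HH:k_g\in C^\infty([0,1])\}.
\end{equation*}
Our only assumption on the noise is the following.

\begin{description}
\item[(G)] $\HH_\infty$ is dense in $\HH$, and every $k\in C^\infty([0,1];\R^m)$ with $k(0)=0$ equals $k_g$ for some $g\in\HH$.
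\end{description}

This holds when the components of $B$ are independent fractional Brownian motions, for any $H\in(0,1)$. Indeed, by the spectral representation, the components of the functions $k_g$ are then the restrictions to $[0,1]$ of the real functions $\int(e^{it\xi}-1)|\xi|^{-H-1/2}\varphi(\xi)\,d\xi$, $\varphi\in L^2(\R)$. Every element of $C_c^\infty(\R)$ vanishing at $0$ has this form, and the compactly supported $\varphi$, which are dense, give smooth functions.

A \textit{test variable} is a variable $F=\phi(g_1,\dots,g_n)$ with $g_i\in\HH_\infty$ and $\phi\in C_b^\infty(\R^n)$. We set $\mathcal{D}_sF=\sum_i\partial_i\phi(g_1,\dots,g_n)\,\dot k_{g_i}(s)\in\R^m$. Given $U\in L^1([0,t]\times\Omega;\R^{d\times m})$ and $Y\in L^1(\Omega;\R^d)$, we write $Y=\int_0^tU_s\,\delta B_s$ if
\begin{equation}
\E[FY]=\E\int_0^tU_s\,\mathcal{D}_sF\,ds\qquad\text{for every test variable }F.\label{dual}
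\end{equation}
This determines $Y$, and the relation is preserved under $L^1$ limits of $(U,Y)$. If $H\geq1/2$ and $U$, $Y$ are square integrable, (\ref{dual}) says exactly that $U\mathbf{1}_{[0,t]}\in Dom(\delta)$ and $\delta(U\mathbf{1}_{[0,t]})=Y$, since test variables are dense in $\mathbb{D}^{1,2}$. If $H<1/2$, it defines an extended divergence of the kind introduced by Cheridito and Nualart (2005).

A \textit{solution} of (\ref{SDE}) on $[0,T]$ is a measurable process $X$ such that $\sigma(X)$ and $b(\cdot,X)$ are integrable on $[0,T]\times\Omega$ and, for every $t\le T$, the variable $X_t$ is integrable and (\ref{SDE}) holds a.s. By Fourier superposition and truncation, it is enough to check (\ref{dual}) for $F=e^{ih}$. Thus (\ref{SDE}) is equivalent to
\begin{equation}
\E[e^{ih}X_t]=\E[e^{ih}X_0]+\int_0^t\E\left[e^{ih}\left(i\,\sigma(X_s)\dot k_h(s)+b(s,X_s)\right)\right]ds,\qquad h\in\HH_\infty.\label{fourier}
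\end{equation}
The same formula is valid for complex valued unknowns, when $\R^2$ is identified with $\mathbb{C}$.

Let $\T=\R/\mathbb{Z}$. A \textit{field} is a random continuous function $V=V_t(\theta)$ of $(t,\theta)\in[0,1]\times\T$, with values in a finite dimensional space. On one occasion a field will depend on a further parameter in $[0,1]$. A continuous process is a field that does not depend on $\theta$. We write $\overline V_t=\int_\T V_t(\theta)\,d\theta$ and, for a real random variable $\Theta$, we denote by $V(\Theta)$ the process $t\mapsto V_t(\Theta\bmod1)$. For fixed $p\in[2,\infty)$ and $\beta>0$ we put
\begin{equation*}
|V|_*=\sup e^{-\beta t}|V_t(\theta)|,\qquad\|V\|=\left(\E|V|_*^p\right)^{1/p},
\end{equation*}
the supremum being over all the parameters. The space of fields with $\|V\|<\infty$ is denoted by $\mathbb{S}$, and $\|\cdot\|_p$ is the norm of $L^p(\Prob)$. Note that $\|V(\Theta)\|\le\|V\|$ and $|\int_0^\cdot V_s\,ds|_*\le|V|_*/\beta$.

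A field is \textit{elementary} if $V_t(\theta)=v(t,\theta,g_1,\dots,g_n)$, where $g_i\in\HH_\infty$ and $v$ is smooth and bounded, together with all its derivatives. For an elementary $\R^{d\times m}$-valued field we set
\begin{equation}
\I(V)_t=V_tB_t-\int_0^t\partial_sV_s\,B_s\,ds-\sum_{i=1}^n\int_0^t\partial_iv(s,\cdot,g_1,\dots,g_n)\,\dot k_{g_i}(s)\,ds,\label{elem}
\end{equation}
where $\partial_i$ is the derivative in the variable $g_i$. Then $\I(V)\in\mathbb{S}$, and Gaussian integration by parts shows that $\I(V)_t(\theta)=\int_0^tV_s(\theta)\,\delta B_s$ for each $\theta$. If $\Theta\in\HH_\infty$, the process $V(\Theta)$ is elementary, and (\ref{elem}) gives the substitution rule
\begin{equation}
\I\big(V(\Theta)\big)=\left[\I(V)-\int_0^\cdot\partial_\theta V_s\,\dot k_\Theta(s)\,ds\right](\Theta).\label{subst}
\end{equation}

\section{Equations with a bounded diffusion coefficient}

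In this section the coefficients satisfy the following conditions.

\begin{description}
\item[(A1)] $\sigma:\R^d\to\R^{d\times m}$ is bounded and continuous, and there is no $\ell\in\R^d\setminus\{0\}$ such that $x\mapsto\ell^\top\sigma(x)$ is constant.
\item[(A2)] $b=b(t,\omega,x)$ is jointly measurable, continuous in $x$, and $|b(t,\omega,x)|\le\gamma(1+|x|)$ for some constant $\gamma\geq1$.
\end{description}

For $d=1$, (A1) only asks that $\sigma$ be bounded, continuous and not constant. The drift may anticipate, and its dependence on $\omega$ is left out of the notation.

\begin{theorem}\label{main}
Assume (G), (A1) and (A2), and let $X_0\in L^p(\Omega;\R^d)$, with $2\le p<\infty$. For every process $Z$ with continuous paths and $Z_0=X_0$, and for every $\eps>0$, equation (\ref{SDE}) has a solution $X$ on $[0,1]$ with the following properties:

\begin{description}
\item[(i)] $X$ has continuous paths, and $\E\sup_t|X_t|^p<\infty$;
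\item[(ii)] $\Prob\left(X_t=Z_t\text{ for every }t\in[0,1]\right)\geq1-\eps$.
\end{description}
\end{theorem}

\textbf{Remark --} Among bounded continuous $\sigma$, (A1) is also necessary for this conclusion. If $\ell^\top\sigma$ equals a constant row $c$ and $b=0$, every solution satisfies $\ell^\top X_t=\ell^\top X_0+cB_t$.

\bigskip

We begin with a normalization. Choose $\sigma_0$ in the relative interior of the convex hull of $\sigma(\R^d)$. Replacing $\sigma$ by $\sigma-\sigma_0$ and setting $\Xi_t=X_0+\sigma_0B_t$, we have to solve
\begin{equation}
X_t=\Xi_t+\int_0^t\sigma(X_s)\,\delta B_s+\int_0^tb(s,X_s)\,ds.\label{SDE2}
\end{equation}
Let $L\subset\R^{d\times m}$ be the linear span of $\sigma(\R^d)$, and let $C$ be the interior, relative to $L$, of the convex hull of $\sigma(\R^d)$. Then $C$ is bounded and convex, it contains $0$, and $\sigma$ takes its values in the closure $\mathrm{cl}\,C$. Let $e_1,\dots,e_m$ be the canonical basis of $\R^m$. By (A1), the vectors $Ae_j$, with $A\in L$ and $j\le m$, span $\R^d$. Hence there are linear maps $P_j:\R^d\to L$ such that
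\begin{equation}
\sum_{j=1}^mP_j(x)\,e_j=x,\qquad x\in\R^d.\label{Pj}
\end{equation}
The proof of Theorem \ref{main} uses three lemmas. The first one is standard.

\begin{lemma}\label{dens}
(i) Let $K$ be a closed convex set. Every $K$-valued field in $\mathbb{S}$ is a limit in $\mathbb{S}$ of $K$-valued elementary fields.

(ii) Let $\Theta_\nu\in\HH$ satisfy $\|\Theta_\nu\|_2\to\infty$. Then $\E\,\Phi(\Theta_\nu)\to\E\int_\T\Phi(\theta)\,d\theta$ for every $\Phi\in L^1(\Omega;C(\T))$.
\end{lemma}

\begin{proof}
(i) Smooth $K$-valued functions are dense among continuous ones. Hence the field is a limit of finite sums $\sum_i\mathbf{1}_{A_i}v_i$, where $(A_i)$ is a partition of $\Omega$ and the $v_i$ are deterministic, smooth and $K$-valued. Since $\HH_\infty$ generates $\mathcal{F}$, the family $(\mathbf{1}_{A_i})$ is a limit in $L^p$ of partitions of unity made of test variables.

(ii) By linearity and density, we may take $\Phi(\theta)=e^{ig+2\pi il\theta}$, with $g\in\HH$ and $l\in\mathbb{Z}$. The case $l=0$ is trivial. If $l\neq0$, then $\E\,\Phi(\Theta_\nu)=\exp(-\frac12\|g+2\pi l\Theta_\nu\|_2^2)\to0$.
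\end{proof}

The next lemma is the observation described in the Introduction. No relation is assumed between $U$ and $Y$.

\begin{lemma}\label{osc}
Let $U$ be an elementary $L$-valued field, let $Y\in\mathbb{S}$ be an $\R^d$-valued field with $Y_0=0$ and $\overline Y=0$, and let $\eta>0$. There exist variables $\Theta_\nu\in\HH_\infty$ and elementary $L$-valued processes $U^\nu$, $\nu\geq 2$, such that

\begin{description}
\item[(i)] $\|\Theta_\nu\|_2\to\infty$;
\item[(ii)] $U^\nu-U(\Theta_\nu)\to0$, uniformly in $(t,\omega)$;
\item[(iii)] $\|\I(U^\nu)-\I(\overline U)-Y(\Theta_\nu)\|\le\eta$ for all large $\nu$.
\end{description}
\end{lemma}

\begin{proof}
The field $S=Y-\I(U)+\I(\overline U)$ belongs to $\mathbb{S}$ and satisfies $S_0=0$ and $\overline S=0$. Choose an elementary field $S'$ with $S'_0=0$, $\overline{S'}=0$ and $\|S-S'\|\le\eta/3$. It is obtained from Lemma \ref{dens}, by subtracting from an approximation first its value at $t=0$ and then its mean. Since $\partial_tS'$ has mean zero, there is an elementary field $Q$ with $\partial_\theta Q=-\partial_tS'$. Put $A^j=P_j(Q)$.

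Let $\kappa>0$, to be fixed below. By (G), there is $\Theta_\nu\in\HH_\infty$ whose function $k_{\Theta_\nu}$ equals
\begin{equation*}
k_\nu(t)=\kappa\sum_{j=1}^m\frac{\sin(j\nu t)}{j}\,e_j .
\end{equation*}
The first component of $k_\nu$ at $t=\pi/(2\nu)$ gives $\kappa\le\|\Theta_\nu\|_2\|B^1_{\pi/(2\nu)}\|_2$, and (i) follows. Set
\begin{equation*}
V^\nu_t=\frac{2}{\kappa\nu}\sum_{j=1}^m\cos(j\nu t)A^j_t,\qquad U^\nu=(U+V^\nu)(\Theta_\nu).
\end{equation*}
Property (ii) is clear. By (\ref{subst}), $\I(U^\nu)$ is obtained by substituting $\Theta_\nu$ in the field
\begin{equation}
\I(U)+\I(V^\nu)-\int_0^\cdot\partial_\theta U_s\,\dot k_\nu(s)\,ds-\int_0^\cdot\partial_\theta V^\nu_s\,\dot k_\nu(s)\,ds.\label{four}
\end{equation}

After an integration by parts, the third term of (\ref{four}) is bounded by $\kappa$ times a constant that depends only on $U$. We fix $\kappa$ so that this bound is at most $\eta/3$.

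For the second term, use (\ref{elem}). Up to a field of norm $O(1/\nu)$, $\I(V^\nu)_t$ equals
\begin{equation*}
\frac2\kappa\sum_{j=1}^mj\int_0^t\sin(j\nu s)A^j_s(\theta)B_s\,ds.
\end{equation*}
For each $\omega$, this tends to zero uniformly in $(t,\theta)$, because $A^j_s(\theta)B_s$ is uniformly continuous in $(s,\theta)$. It is dominated by a constant times $\sup_s|B_s|$. Hence $\|\I(V^\nu)\|\to0$.

The last term of (\ref{four}), with its sign, equals
\begin{equation*}
-\sum_{j,l}\int_0^t2\cos(j\nu s)\cos(l\nu s)\,\partial_\theta A^j_s\,e_l\,ds=-\sum_j\int_0^t\partial_\theta A^j_s\,e_j\,ds+O(1/\nu),
\end{equation*}
uniformly in $(t,\theta,\omega)$. By (\ref{Pj}) and the choice of $Q$, the right-hand side is $S'_t+O(1/\nu)$.

Therefore, for large $\nu$, the field (\ref{four}) is within $\eta$ of $\I(U)+S=\I(\overline U)+Y$. This proves (iii).
\end{proof}

The third lemma writes a point of $\R^d\times C$ as an average of points of the graph of $\sigma$.

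\begin{lemma}\label{conv}
For every compact $K\subset C$ there exist $N,M\geq1$ and continuous maps $a_i:\R^d\times K\to\R^d$ and $w_i:\R^d\times K\to[0,1]$, $i=1,\dots,N$, such that, at every point $(x,y)$,
\begin{equation*}
\sum_iw_i=1,\qquad\sum_iw_ia_i=x,\qquad\sum_iw_i\sigma(a_i)=y,\qquad|a_i|\le M(1+|x|).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Gamma\subset\R^d\times L$ be the convex hull of the graph of $\sigma$. Take $x\in\R^d$ and $y\in C$. There is $x'$ with $(x',y)\in\Gamma$. For $s\in(0,1)$ put $z_s=(x-(1-s)x')/s$. Since $\sigma$ is bounded, the points $(1-s)(x',y)+s(z_s,\sigma(z_s))$ of $\Gamma$ converge to $(x,y)$ as $s\to0$. A convex set in finite dimension has the same interior as its closure, so $\R^d\times C$ lies in the interior of $\Gamma$.

Let $K'\subset C$ be a compact neighborhood of $K$. By compactness, $\{0\}\times K'$ is contained in the convex hull of finitely many points $(x_i,\sigma(x_i))$, $i=2,\dots,N$. A triangulation of this polytope, with vertices among these points, gives continuous functions $\alpha_i\geq0$ on $K'$ with $\sum_i\alpha_i=1$ and $\sum_i\alpha_i(y')(x_i,\sigma(x_i))=(0,y')$. Fix $s\in(0,1)$ so small that
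\begin{equation*}
y'=\frac{y-s\,\sigma(x/s)}{1-s}\in K'\qquad\text{for all }(x,y)\in\R^d\times K.
\end{equation*}
Take $a_1=x/s$ and $w_1=s$ and, for $i\geq2$, take $a_i=x_i$ and $w_i=(1-s)\alpha_i(y')$.
\end{proof}

We now describe the iteration. Fix $r>0$ such that the ball $K_0=\{y\in L:|y|\le2r\}$ is contained in $C$. For $\eps\in(0,1)$ put $C_\eps=(1-\eps)\,\mathrm{cl}\,C$. This is a compact convex subset of $C$, and
\begin{equation}
C_\eps+sK_0\subset C_{\eps-s},\qquad0<s<\eps.\label{room}
\end{equation}
Let $M_0$ and $M_\eps$ be the constants given by Lemma \ref{conv} for $K_0$ and $C_{\eps/4}$, respectively. From now on
\begin{equation*}
c_0=5M_0+2,\qquad\beta=16\,\gamma\,c_0 .
\end{equation*}
An \textit{$\eps$-pair} $(U,Z)$ consists of an elementary $C_{\eps/2}$-valued process $U$ and a process $Z\in\mathbb{S}$ with $Z_0=X_0$, such that the event
\begin{equation*}
G=\left\{\sup_t|U_t-(1-\eps)\sigma(Z_t)|\le r\eps\right\}
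\end{equation*}
satisfies $\Prob(G^c)\le\eps$. The \textit{residual} of the pair is the process
\begin{equation*}
R=\Xi+\I(U)+\int_0^\cdot b(s,Z_s)\,ds-Z\in\mathbb{S},
\end{equation*}
which vanishes at $t=0$. The \textit{size} of the pair is the finite number
\begin{equation*}
q=\max\left\{1+\|Z\|,\ \ \frac{\|R\|}{\eps},\ \ \frac{M_\eps}{\eps}\left\|\mathbf{1}_{G^c}\left(1+|Z|_*+|R|_*\right)\right\|_p\right\}.
\end{equation*}

\begin{proposition}\label{step}
Let $\eps\le1/2$, and let $(U,Z)$ be an $\eps$-pair of size $q$. There is an $\eps/4$-pair $(U',Z')$, of size $q'$, such that
\begin{equation*}
\|Z'-Z\|\le2c_0\eps^{1/p}q,\qquad\Prob(Z'\not\equiv Z)\le3\eps,\qquad q'\le(1+2c_0\eps^{1/p})\,q.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\eps'=\eps/4$, and let $\eta>0$ be a small parameter. The symbol $O(\eta)$ stands for a number or a field whose modulus or norm is at most $\eta$ times a constant. This constant may depend on $(U,Z,\eps)$ and on the data, but not on $\eta$ or on the choices made after $\eta$.

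\smallskip
\textit{Step 1: a randomization of $Z$.} Define a random variable $\rho$ by $\rho=(\eps-\eps')/(1-\eps')$ on $G$ and $\rho=1$ on $G^c$. On $G$ we have $3\eps/4\le\rho\le\eps$. Define continuous processes $x$ and $y$ by
\begin{equation}
x=Z+R/\rho,\qquad\frac{U}{1-\eps'}=(1-\rho)\sigma(Z)+\rho\,y.\label{xy}
\end{equation}
On $G$, $y=(U-(1-\eps)\sigma(Z))/(\eps-\eps')$ takes its values in $K_0$. On $G^c$, $y=U/(1-\eps')$ takes its values in $C_{\eps'}$, because $1-\eps/2\le(1-\eps')^2$. Apply Lemma \ref{conv} at the point $(x_t,y_t)$, with $K=K_0$ on $G$ and $K=C_{\eps'}$ on $G^c$, and call $a_i(t)$, $w_i(t)$ the resulting points and weights. Divide $[0,\rho]$ into consecutive intervals $J_i(t)$ of lengths $\rho\,w_i(t)$, and set, for $\theta\in[0,1]$,
\begin{equation*}
\Delta_t(\theta)=\sum_i\min\left\{1,\ \eta^{-1}\mathrm{dist}\big(\theta,\R\setminus J_i(t)\big)\right\}\big(a_i(t)-Z_t\big).
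\end{equation*}
This function is continuous in $(t,\theta)$ and vanishes for $\theta\in\{0\}\cup[\rho,1]$, so it is a field. At most one term of the sum is non-zero, whence
\begin{equation*}
|\Delta|_*\le\Lambda:=2M\left(1+|Z|_*+|R|_*/\rho\right),
\end{equation*}
with $M=M_0$ on $G$ and $M=M_\eps$ on $G^c$. The variable $\Lambda$ does not depend on $\eta$. The definition of $q$ gives $\|\mathbf{1}_G\Lambda\|_p\le5M_0q$ and $\|\mathbf{1}_{G^c}\Lambda\|_p\le2\eps q$. Consequently
\begin{equation}
\|\rho^{1/p}\Lambda\|_p\le c_0\eps^{1/p}q,\qquad\|\rho\Lambda\|_p\le c_0\eps q.\label{Lam}
\end{equation}
On $J_i(t)$ we have $Z_t+\Delta_t(\theta)=a_i(t)$, except on a set of measure at most $2\eta$. By Lemma \ref{conv} and (\ref{xy}),
\begin{equation}
\overline\Delta=R+O(\eta),\qquad(1-\eps')\,\overline{\sigma(Z+\Delta)}=U+O(\eta).\label{means}
\end{equation}

\smallskip
\textit{Step 2: an elementary integrand with the right mean.} Consider the $C_{\eps'}$-valued field $V^\lambda=(1-\eps')\sigma(Z+\lambda\Delta)$, which depends on the additional parameter $\lambda\in[0,1]$. By Lemma \ref{dens}, there is an elementary $C_{\eps'}$-valued field $W^\lambda$ with $\|W-V\|\le\eta$; the norm includes a supremum over $\lambda$. By (\ref{means}), the elementary process $h=U-\overline{W^1}$ is $O(\eta)$.

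Let $\psi:L\to[0,1]$ be a smooth function, independent of $\eta$, with $\psi(0)=1$ and support in $(\eps'/4)K_0$. Put
\begin{equation*}
\widehat U^\lambda=\psi(h)\,(W^\lambda+h)+(1-\psi(h))\,U .
\end{equation*}
This field is elementary, and its mean for $\lambda=1$ is exactly $U$. It takes its values in $C_{3\eps'/4}$, by (\ref{room}) and convexity. Moreover $|\widehat U^\lambda_t-W^\lambda_t|$ is at most a constant times $|h_t|$, so that $\widehat U=V+O(\eta)$.

\smallskip
\textit{Step 3: the initial time.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. For $\tau\in(0,1)$ put
\begin{equation*}
\widetilde Z_t=Z_t+\chi(t/\tau)\Delta_t,\qquad\widetilde U_t=\widehat U_t^{\chi(t/\tau)}.
\end{equation*}
Then $\widetilde Z_0=X_0$, the field $\widetilde U$ is elementary and $C_{3\eps'/4}$-valued, and
\begin{equation}
\widetilde U=(1-\eps')\sigma(\widetilde Z)+O(\eta).\label{close}
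\end{equation}
The elementary process $\overline{\widetilde U}-U$ vanishes for $t\geq\tau$. Its values, its derivatives in the variables $g_i$ and its total variation in $t$ are bounded uniformly in $\tau$ and $\omega$. By (\ref{elem}), its integral is bounded by a constant, independent of $\tau$, times $\tau+\sup_{t\le\tau}|B_t|$. Also $\|(1-\chi(\cdot/\tau))R\|\to0$ as $\tau\to0$, since $R_0=0$. In view of (\ref{means}), we can therefore fix $\tau$ so that
\begin{equation}
\I\big(\overline{\widetilde U}\big)=\I(U)+O(\eta),\qquad\overline{\widetilde Z}=Z+R+O(\eta).\label{layer}
\end{equation}

\smallskip
\textit{Step 4: substitution.} The field $Q=\widetilde Z-\int_0^\cdot b(s,\widetilde Z_s)\,ds$ belongs to $\mathbb{S}$, and $Q_0=X_0$ does not depend on $\theta$. Apply Lemma \ref{osc} to $\widetilde U$, $Y=Q-\overline Q$ and $\eta$. For a large $\nu$, set
\begin{equation*}
U'=U^\nu,\qquad Z'=\widetilde Z(\Theta_\nu).
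\end{equation*}
Let $G'$ and $R'$ be the event and the residual associated with $(U',Z')$ and $\eps'$. By Lemma \ref{osc}(ii), (\ref{room}) and (\ref{close}), if $\nu$ is large then $U'$ is $C_{\eps'/2}$-valued and $U'=(1-\eps')\sigma(Z')+O(\eta)$. By Markov's inequality $\Prob(G'^c)=O(\eta)$, so $(U',Z')$ is an $\eps'$-pair when $\eta$ is small.

Since $\Delta_t(\theta)=0$ for $\theta\in[\rho,1]$, Lemma \ref{dens}(ii) and (\ref{Lam}) give
\begin{equation*}
\limsup_{\nu\to\infty}\|Z'-Z\|^p\le\E[\rho\Lambda^p]\le(c_0\eps^{1/p}q)^p .
\end{equation*}
Furthermore, $Z'\equiv Z$ on the event $G\cap\{\Theta_\nu\bmod1\notin[0,\eps]\}$, and $\Prob(\Theta_\nu\bmod1\in[0,\eps])\to\eps$. The first two assertions thus hold for large $\nu$, and they imply $1+\|Z'\|\le(1+2c_0\eps^{1/p})q$.

It remains to bound the other two terms in $q'$. By Lemma \ref{osc}(iii) and (\ref{layer}),
\begin{equation*}
R'=\Xi+\I(U')-Q(\Theta_\nu)=\Xi+\I(U)-\overline Q+O(\eta)=S+O(\eta),
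\end{equation*}
where
\begin{equation*}
S_t=\int_0^t\int_\T\left(b(s,\widetilde Z_s(\theta))-b(s,Z_s)\right)d\theta\,ds .
\end{equation*}
The integrand vanishes for $\theta\in[\rho,1]$. By (A2), its modulus is at most $\gamma(2+2|Z_s|+|\Delta_s(\theta)|)\le2\gamma\Lambda e^{\beta s}$. Hence $|S|_*\le2\gamma\rho\Lambda/\beta=\rho\Lambda/(8c_0)$. By (\ref{Lam}),
\begin{equation*}
\|R'\|\le\eps q/8+O(\eta)\le\eps'q
\end{equation*}
for small $\eta$. Finally, $1+|Z'|_*+|R'|_*\le3\Lambda+|R'-S|_*$. Here $\Lambda\in L^p$ does not depend on $\eta$, while $\|R'-S\|$ and $\Prob(G'^c)$ are $O(\eta)$. So the third term in the definition of $q'$ tends to zero with $\eta$, and it is at most $q$ when $\eta$ is small enough.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Replacing $Z$ by the constant path $X_0$ on the event that $\sup_t|Z_t|$ is very large, we may assume that $Z\in\mathbb{S}$. Let $\eps_0\le1/2$ and $\eps_n=4^{-n}\eps_0$. By Lemma \ref{dens}, there is an elementary $C_{\eps_0}$-valued process $U^0$ so close to $(1-\eps_0)\sigma(Z)$ that $(U^0,Z^0):=(U^0,Z)$ is an $\eps_0$-pair. Proposition \ref{step} then produces $\eps_n$-pairs $(U^n,Z^n)$, with events $G_n$, residuals $R^n$ and sizes
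\begin{equation*}
q_n\le q_0\prod_{j\geq0}\left(1+2c_0\eps_j^{1/p}\right)<\infty .
\end{equation*}
It follows that $\|R^n\|\to0$ and $\sum_n\|Z^{n+1}-Z^n\|<\infty$. Let $X$ be the limit of $Z^n$ in $\mathbb{S}$. It satisfies (i), and
\begin{equation*}
\Prob(X\not\equiv Z)\le\sum_n3\eps_n=4\eps_0,
\end{equation*}
which gives (ii) if $\eps_0$ is small.

By the Borel--Cantelli lemma, almost surely $Z^n\equiv X$ and $G_n$ occurs for all large $n$. Hence $U^n\to\sigma(X)$ uniformly in $t$, a.s.\ and boundedly. By (A2) and the uniform integrability of $|Z^n|_*^p$, the process $\int_0^\cdot b(s,Z^n_s)\,ds$ converges in $\mathbb{S}$ to $\int_0^\cdot b(s,X_s)\,ds$. Therefore
\begin{equation*}
\I(U^n)=Z^n+R^n-\Xi-\int_0^\cdot b(s,Z_s^n)\,ds\ \longrightarrow\ X-\Xi-\int_0^\cdot b(s,X_s)\,ds\qquad\text{in }\mathbb{S}.
\end{equation*}
Passing to the limit in (\ref{dual}), we obtain (\ref{SDE2}) for every $t$. $\blacksquare$

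\bigskip

\textbf{Remark --} When $H\geq1/2$, the solution is classical: $\sigma(X)\mathbf{1}_{[0,t]}\in Dom(\delta)$ for every $t$. For every $H$, the integral $\int_0^\cdot\sigma(X_s)\,\delta B_s$ is a limit, uniform in time and in $L^p$, of integrals of elementary processes converging to $\sigma(X)$. Thus, when $H<1/2$, the result is not an artifact of the class of test variables chosen in (\ref{dual}).

\section{Skorohod integral processes with prescribed paths}

Let $B$ be a real Brownian motion. If $u\in\mathbb{L}^{1,2}$, the process $Y_t=\int_0^tu_s\,\delta B_s$ shares two pathwise properties with It\^o integrals: it has quadratic variation $\int_0^tu_s^2\,ds$, and it vanishes on the event $\{u\equiv0\}$ (Nualart and Pardoux (1988)). Barlow and Imkeller (1992) gave examples of Skorohod integral processes with very irregular paths. Theorem \ref{main} shows that, on the full domain of $\delta$, every behavior of continuous paths is possible. In particular, (\ref{Smart}) puts no restriction on the paths outside an event of small probability.

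\begin{proposition}\label{paths}
Let $Z$ be a continuous real process with $Z_0=0$, and let $\eps>0$. There is a continuous process $u$, with $|u|\le\eps$ and $u\mathbf{1}_{[0,t]}\in Dom(\delta)$ for every $t$, such that $Y_t=\delta(u\mathbf{1}_{[0,t]})$ has a continuous version and
\begin{equation*}
\Prob\left(u_t=0\text{ and }Y_t=Z_t\text{ for every }t\in[0,1]\right)\geq1-\eps .
\end{equation*}
\end{proposition}

\begin{proof}
Choose $A$ with $\Prob(\sup_t|Z_t|>A)\le\eps/2$. Let $\sigma:\R\to[-\eps,\eps]$ be continuous, not constant, and equal to zero on $[-A,A]$. Apply Theorem \ref{main} with $b=0$, $X_0=0$ and $\eps/2$, and take $u=\sigma(X)$ and $Y=X$.
\end{proof}

\section{Smooth anticipating solutions of It\^o equations}

The integrals in Proposition \ref{paths} are in general outside the reach of the usual anticipating calculus, which works with Malliavin differentiable integrands. We now show that, for systems, uniqueness fails inside the smoothest of its classes. The coefficients are deterministic in this section and in the next one.

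\begin{theorem}\label{smooth}
Assume (G), with $m=1$. There exist smooth compactly supported maps $\sigma:\R^4\to\R^4$ and $b:[0,1]\times\R^4\to\R^4$, with $\sigma(0)=0$ and $b(t,0)=0$, for which equation (\ref{SDE}) with $X_0=0$ has a continuum of non-zero solutions. These solutions are bounded, have continuous paths, and have Malliavin derivatives of every order bounded uniformly in $(t,\omega)$. If $B$ is a Brownian motion, none of them is adapted.
\end{theorem}

\begin{proof}
We identify $\R^4$ with $\mathbb{C}^2$ and take $\sigma(z)=iz$. The solutions will be uniformly bounded, so $\sigma$ can be truncated at the end.

\smallskip
\textit{Step 1: free modes.} Let $v(t)=\E B_t^2$. For $g\in\HH_\infty$ and $\lambda\in\R$ put
\begin{equation*}
M^\lambda_t=\exp\left(i\lambda g+\lambda k_g(t)+iB_t+v(t)/2\right).
\end{equation*}
For $h\in\HH_\infty$, we have $\E[e^{ih}M_t^\lambda]=\exp(-\frac12\|\lambda g+h\|_2^2-k_h(t))$. Hence, by (\ref{fourier}), for every deterministic $C^1$ function $\chi$ with $\chi(0)=0$,
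\begin{equation}
\chi(t)M^\lambda_t=\int_0^ti\chi(s)M_s^\lambda\,\delta B_s+\int_0^t\dot\chi(s)M_s^\lambda\,ds.\label{mode}
\end{equation}
The modulus of $M^\lambda$ is deterministic, and it can be made to grow or decay by the choice of $k_g$.

\smallskip
\textit{Step 2: a chain of modes.} For $n\geq2$ let $I_n=[2^{-n-1},2^{-n}]$, and let $I_n^1,I_n^2,I_n^3$ be its consecutive thirds. All the cutoffs below are rescaled copies of fixed smooth monotone functions. Let
\begin{equation*}
k=\sum_{n\geq2}(-1)^n2^{-n^2}\kappa_n,
\end{equation*}
where $\kappa_n$ increases from $0$ to $1$ inside $I_n^2$. Then $k$ is smooth, $k(0)=0$ and $|k|\le1$. Let $g$ be such that $k_g=k$. Put
\begin{equation*}
\lambda_n=(-1)^n4^n2^{n^2},\qquad m_n(t)=\exp\left(-2^n+\lambda_n\big(k(t)-k(2^{-n})\big)\right).
\end{equation*}
Let $\chi_n$ increase from $0$ to $1$ inside $I_n^1$ and, if $n\geq3$, decrease back to $0$ inside $I_{n-1}^3$. The function $\chi_2$ stays equal to $1$ until $t=1$. On the support of $\chi_n$ we have $m_n\le e^{-2^n}$. Moreover, $m_n$ is constant on each of the following intervals (those inside $I_{n-1}$ being considered for $n\geq3$ only), and
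\begin{equation}
m_n=e^{-2^n}\ \text{ on }I_n^3\text{ and }I_{n-1}^1,\qquad m_n\le e^{-4^n}\ \text{ on }I_n^1\text{ and }I_{n-1}^3.\label{ampl}
\end{equation}
Define the $2\pi$-periodic functions of $x$
\begin{equation*}
f(t,x)=\sum_{n\geq2}\chi_n(t)m_n(t)e^{i\lambda_nx},\qquad f_1(t,x)=\sum_{n\geq2}\dot\chi_n(t)m_n(t)e^{i\lambda_nx}.
\end{equation*}
Since $\log|\lambda_n|=O(n^2)$, both series converge uniformly with all their derivatives, and they vanish at $t=0$. For $c\in[0,2\pi)$ put $\xi=g+c$ and
\begin{equation*}
X_t=(X_t^1,X_t^2)=e^{iB_t+v(t)/2}\,f(t,\xi)\,\left(1,\ e^{i\xi+k(t)}\right).
\end{equation*}
This process is continuous and bounded, and its Malliavin derivatives of every order are bounded. The terms of $X^1$ and $X^2$ are constant multiples of $\chi_nM^{\lambda_n}$ and $\chi_nM^{\lambda_n+1}$, respectively. Summing (\ref{mode}), we get
\begin{equation}
X_t=\int_0^tiX_s\,\delta B_s+\int_0^te^{iB_s+v(s)/2}f_1(s,\xi)\left(1,\ e^{i\xi+k(s)}\right)ds.\label{chain}
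\end{equation}

\smallskip
\textit{Step 3: the drift.} The function $f_1(t,\cdot)$ vanishes unless $t$ belongs to a compact subinterval of the interior of some $I_n^1$ or $I_n^3$. On $I_n$ only the modes $n$ and $n+1$ are present. Put $a=e^{-2^{n+1}}$ on $I_n^1$ and $a=e^{-2^n}$ on $I_n^3$. By (\ref{ampl}), on each of these two intervals one mode has amplitude $a$ and cutoff equal to $1$, while the other has amplitude at most $e^{-4^n}\le a/2$. Thus $a/2\le|f|\le3a/2$ there, and only the small mode contributes to $f_1$. Moreover, $|X_t^1|/a$ and $|X_t^2|/a$ lie in $[1/A,A]$, where $A=6\exp(\frac12\max v)$, and
\begin{equation*}
\arg(X^2_t/X^1_t)=\xi\pmod{2\pi}.
\end{equation*}
Let $\phi\in C_c^\infty((0,\infty))$ be equal to $1$ on $[1/A,A]$. For $t\in I_n^1\cup I_n^3$ define
\begin{equation*}
b(t,z)=\frac{f_1}{f}\left(t,\arg\frac{z^2}{z^1}\right)\phi\left(\frac{|z^1|}a\right)\phi\left(\frac{|z^2|}a\right)z,
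\end{equation*}
with the value $0$ when $z^1z^2=0$. Put $b(t,\cdot)=0$ for all other $t$. Then $b$ does not depend on $c$, and the last integrand in (\ref{chain}) equals $b(s,X_s)$.

The map $b$ has compact support and is smooth for $t>0$. On $I_n$, the numerator $f_1$ carries a factor $e^{-4^n}$, and each differentiation costs at most a fixed power of $2^n|\lambda_{n+1}|/a$. So the derivatives of order $j$ are bounded on $I_n$ by $c_j\exp(-4^n+c_j2^n)$, with $c_j$ independent of $n$. These bounds tend to zero, and $b$ is smooth up to $t=0$.

Each $X$ is thus a solution. Different values of $c$ give different solutions, since $X_1^1\ne0$ and $X_1^2/X_1^1=e^{i(g+c)+k(1)}$. In the Brownian case, It\^o's uniqueness theorem shows that the only adapted solution is zero.
\end{proof}

\section{Equations without solutions}

We conclude by showing that neither the boundedness of $\sigma$ nor the condition on its rows can be omitted from Theorem \ref{main}. Let $m=1$, let $g\in\HH_\infty$ be such that $k_g(t)=t$, and put
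\begin{equation*}
\varphi(x)=\sum_{n\in\mathbb{Z}}e^{-\sqrt{|n|}}\,e^{inx}.
\end{equation*}
This is a real, smooth, periodic function. For a Brownian motion, $g=B_1$.

\begin{theorem}\label{none}
Assume (G). In each of the following cases, equation (\ref{SDE}) has no solution on $[0,T]$, whatever $T\in(0,1]$.

\begin{description}
\item[(i)] The state space is $\mathbb{C}$, $\sigma(z)=iz$, $b=0$ and $X_0=\varphi(g)$.
\item[(ii)] $B$ is a fractional Brownian motion with $H\neq1/2$, the state space is $\R\times\mathbb{C}$, $\sigma(y,z)=(1,iz)$, $b(y,z)=(0,\varphi(y))$ and $X_0=0$.
\item[(iii)] The state space is $\R^2$, $\sigma(x)=(0,\sin x^1)$, $b=0$ and $X_0=(\frac\pi2\mathbf{1}_{\{g>0\}},0)$.
\end{description}
\end{theorem}

In (i), $\sigma$ satisfies all of (A1) except boundedness. In (iii), it satisfies all of (A1) except the condition on the rows. In (ii), the coefficients are smooth with bounded derivatives, and the initial value is deterministic.

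\medskip

\begin{proof}
In each case we assume that $X$ is a solution and apply (\ref{fourier}).

(i) For $h=-ng$, with $n\geq1$, the function $u(t)=\E[e^{ih}X_t]$ solves $\dot u=nu$. Characteristic functions of centered Gaussian variables are positive, so $u(0)\geq e^{-\sqrt n}$. Hence $\E|X_T|\geq e^{nT-\sqrt n}$ for all $n$, which is impossible.

(ii) The first component of $X$ is $B$; call the second one $Z$. The function $u(t)=\E[e^{ih}Z_t]$ solves $\dot u=-\dot k_hu+\E[e^{ih}\varphi(B_t)]$, with $u(0)=0$. Thus
\begin{equation*}
\E[e^{ih}Z_T]=\int_0^Te^{k_h(s)-k_h(T)}\,\E[e^{ih}\varphi(B_s)]\,ds .
\end{equation*}
By continuity, this identity holds for every $h\in\HH$. Its integrand is positive. Let $s_0=T/2$ and
\begin{equation*}
c=\E\left[B_{s_0}(B_T-B_{s_0})\right]=\tfrac12T^{2H}\left(1-2^{1-2H}\right)\neq0 .
\end{equation*}
Take $h=nB_{s_0}$, where $n$ is an integer with $nc<0$. If $|n|$ is large and $s_0\le s\le s_0+|n|^{-1/H}$, then $k_h(s)-k_h(T)\geq|nc|/2$ and
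\begin{equation*}
\E[e^{ih}\varphi(B_s)]\geq e^{-\sqrt{|n|}}\,\E e^{in(B_{s_0}-B_s)}\geq e^{-\sqrt{|n|}-1/2}.
\end{equation*}
Therefore $\E|Z_T|\geq|n|^{-1/H}\exp(|nc|/2-\sqrt{|n|}-1/2)$, which tends to infinity with $|n|$. This is a contradiction.

(iii) The first component of $X$ is constant in time. Let $\pi_g$ be the density of $g$. Taking $h=\lambda g$, we get
\begin{equation*}
\E[e^{i\lambda g}X_T^2]=T\int_0^\infty i\lambda e^{i\lambda x}\pi_g(x)\,dx\ \longrightarrow\ -T\pi_g(0)\ne0\qquad\text{as }\lambda\to\infty .
\end{equation*}
Since $X_T^2$ is integrable, the left-hand side tends to zero by the Riemann--Lebesgue lemma, applied after conditioning on $g$. This is again a contradiction.
\end{proof}

\section*{References}

\begin{description}
\item Alberti, G. (1991). A Lusin type theorem for gradients. \textit{J. Funct. Anal.} \textbf{100}, 110--118.

\item Barlow, M.T. and Imkeller, P. (1992). On some sample path properties of Skorohod integral processes. \textit{S\'eminaire de Probabilit\'es XXVI}, Lecture Notes in Math. \textbf{1526}, 70--80.

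\item Buckdahn, R. (1991). Linear Skorohod stochastic differential equations. \textit{Probab. Theory Related Fields} \textbf{90}, 223--240.

\item Buckdahn, R. (1992). Skorohod stochastic differential equations of diffusion type. \textit{Probab. Theory Related Fields} \textbf{93}, 297--323.

\item Buckdahn, R. (1994). Anticipative Girsanov transformations and Skorohod stochastic differential equations. \textit{Mem. Amer. Math. Soc.} \textbf{111}, no. 533.

\item Buckdahn, R. and Nualart, D. (1994). Linear stochastic differential equations and Wick products. \textit{Probab. Theory Related Fields} \textbf{99}, 501--526.

\item Cheridito, P. and Nualart, D. (2005). Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41}, 1049--1081.

\item De Lellis, C. and Sz\'ekelyhidi, L. (2009). The Euler equations as a differential inclusion. \textit{Ann. of Math.} \textbf{170}, 1417--1436.

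\item Gromov, M. (1986). \textit{Partial Differential Relations}. Springer.

\item H\"ormander, L. (1983). \textit{The Analysis of Linear Partial Differential Operators II}. Springer.

\item Hu, Y. (2018). It\^o type stochastic differential equations driven by fractional Brownian motions of Hurst parameter $H>1/2$. \textit{Stochastics} \textbf{90}, 720--761. arXiv:1610.01137.

\item Jien, Y.-J. and Ma, J. (2009). Stochastic differential equations driven by fractional Brownian motions. \textit{Bernoulli} \textbf{15}, 846--870.

\item M\'etivier, G. (1993). Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems. \textit{Invent. Math.} \textbf{112}, 217--222.

\item Nourdin, I. and Tudor, C.A. (2006). Some linear fractional stochastic equations. \textit{Stochastics} \textbf{78}, 51--65.

\item Nualart, D. (2006). \textit{The Malliavin Calculus and Related Topics}, 2nd edition. Springer.

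\item Nualart, D. and Pardoux, E. (1988). Stochastic calculus with anticipating integrands. \textit{Probab. Theory Related Fields} \textbf{78}, 535--581.

\item Peccati, G., Thieullen, M. and Tudor, C.A. (2006). Martingale structure of Skorohod integral processes. \textit{Ann. Probab.} \textbf{34}, 1217--1239.

\item Skorohod, A.V. (1975). On a generalization of a stochastic integral. \textit{Theory Probab. Appl.} \textbf{20}, 219--233.

\item Sussmann, H.J. and Liu, W. (1991). Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories. \textit{Proc. 30th IEEE Conference on Decision and Control}, 437--442.

\item Tudor, C.A. (2004). It\^o-Skorohod stochastic equations and applications to finance. \textit{J. Appl. Math. Stoch. Anal.} \textbf{2004}, no. 4, 359--369.
\end{description}

\end{document}
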